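\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the moment characterization of weak disorder for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junk proved that, in a bounded environment, the martingale of the directed polymer has bounded moments of some order $p>1$ and of some negative order throughout the weak disorder phase, and that the admissible orders form open intervals. We give a short proof, which does not pass through an estimate on the running supremum. The $p$-th moments are bounded if and only if the $p$-th moment collected on leaving some interval $[1/t,t]$ is less than one. For $p=1$ this holds by optional stopping, and a strict inequality survives a small change of $p$. The proof applies to all martingales with Junk's product structure. One more computation extends it to unbounded environments.
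\end{abstract}

\maketitle

\section{The directed polymer model}

\subsection{Overview}

A \emph{directed polymer} is a random walk whose paths are reweighted by a random field on space-time. Its normalized partition function $(W_n)$ is a non-negative martingale, and the model is in \emph{weak disorder} when the limit of this martingale is non-trivial. Junk \cite{J22} showed that, for bounded environments, this qualitative property already forces $(W_n)$ to be bounded in $L^p$ for some $p>1$. His theorem is the starting point of much of the recent work on the weak disorder phase.

\smallskip The known proofs have two stages. One first shows that $\sup_nW_n$ is integrable, and then feeds the resulting tail bound into a recursion for the moments. The point of this note is that the first stage can be dropped: the input that the recursion needs is just $\E[W_{\tau\wedge n}]=1$ for a suitable stopping time $\tau$. The assertions on positive moments, negative moments and openness then all come from a single criterion, Lemma~\ref{lem:criterion}. The only tools are the inequalities of Jensen and Doob, optional stopping and the basic convergence theorems.

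\subsection{Definition}

Write $\N=\{0,1,\dots\}$. Under $\P$, let $(\omega_{k,x})_{k\geq1,x\in\Z^d}$ be independent copies of a real random variable $\omega_0$ with
\begin{align}\label{eq:exp}
\E\big[e^{b|\omega_0|}\big]<\infty\qquad\text{for every }b\geq0,
\end{align}
and let $\F_n$ be generated by the $\omega_{k,x}$ with $k\leq n$. Fix $\beta\geq0$, which we omit from the notation, and put $\lambda\coloneqq\log\E[e^{\beta\omega_0}]$. If $P$ is the law of the simple random walk $X$ on $\Z^d$ started at the origin, the \emph{normalized partition function} and the \emph{polymer measure} are
\begin{align*}
W_n\coloneqq\int e^{\sum_{k=1}^n(\beta\omega_{k,X_k}-\lambda)}\,P(\mathrm dX),\qquad
\mu_n(\mathrm dX)\coloneqq W_n^{-1}e^{\sum_{k=1}^n(\beta\omega_{k,X_k}-\lambda)}\,P(\mathrm dX).
\end{align*}
The process $(W_n)_{n\in\N}$ is a positive martingale with $W_0=1$, and we call its almost sure limit $W_\infty$. \emph{Weak} and \emph{strong disorder} are the two alternatives
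\begin{align}
\P(W_\infty>0)&>0,\tag{WD}\label{eq:WD}\\
\P(W_\infty=0)&=1.\tag{SD}\label{eq:SD}
\end{align}
We consider two one-sided conditions on the environment, in which $K>1$ is a constant:
\begin{align}
\P(\omega_0\geq K)&=0,\tag{U-Bd.}\label{eq:U}\\
\P(\omega_0\leq-K)&=0.\tag{L-Bd.}\label{eq:L}
\end{align}

\subsection{Known results}\label{sec:known}

Surveys of the model can be found in \cite{C17,Z24}. Weak disorder holds for small $\beta$ when $d\geq3$ \cite{B89}, whereas for $d\leq2$ and non-constant $\omega_0$ strong disorder holds at every $\beta>0$ \cite{CSY03}. By \cite{CY06}, \eqref{eq:WD} is equivalent to the uniform integrability of $(W_n)$.

\smallskip The theorem that we reprove is due to Junk \cite{J22}, and an exposition is given in \cite{Z24}. Fukushima and Junk \cite{FJ23} relaxed \eqref{eq:U} to a regularity condition on the tail of $\omega_0$. Junk and Lacoin \cite{JL24b} removed it by means of an overshoot estimate, and they also determined the order of the upper tail of $W_\infty$. The method has been carried over to the vertex reinforced jump process in \cite{BLPS25}. To our knowledge, all these proofs of $L^p$-boundedness follow the two stages described above.

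\smallskip For the lower bound on $\sup_nW_n$ in strong disorder, a proof by optional stopping is already known, see \cite{JL24a,Z24,BLPS25}. We reproduce it for completeness and claim no novelty for it. Our observation is that the same conservation of mass also settles the weak disorder case.

\subsection{Bounded moments in weak disorder}

The following is \cite[Theorem 1.1]{J22}, with the constant in \eqref{eq:tail} corrected and improved. Theorem numbers from \cite{J22} refer to the arXiv version of May 2021.

\begin{theorem}\label{thm:main}
\begin{enumerate}[leftmargin=.7cm,label=(\roman*)]
\item Suppose that \eqref{eq:U} holds. Under \eqref{eq:WD}, we have $\E[\sup_nW_n]<\infty$, and the exponents $p>1$ with
\begin{align}\label{eq:pos}
\sup_{n\in\N}\E[W_n^p]<\infty
\end{align}
form a non-empty open interval. Under \eqref{eq:SD}, with $L\coloneqq e^{\beta K-\lambda}$,
\begin{align}\label{eq:tail}
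\P\Big(\sup_{n\in\N}W_n>t\Big)\geq\frac1{Lt}\qquad\text{for every }t>1.
\end{align}
\item Suppose that \eqref{eq:L} and \eqref{eq:WD} hold. Then the exponents $\eps>0$ with
\begin{align*}
\sup_{n\in\N}\E[W_n^{-\eps}]<\infty
\end{align*}
form a non-empty open interval.
\end{enumerate}
\end{theorem}

We deduce this in Section~\ref{sec:proofs} from the martingale statement of Section~\ref{sec:general}.

\begin{remark}
In \cite{J22} the right side of \eqref{eq:tail} is written as $1/(4K^2t)$. The proof there uses $K$ as a bound on $W_{n+1}/W_n$, so it yields $1/(4L^2t)$, which \eqref{eq:tail} improves. If $K$ is read as the bound on $\omega_0$, the inequality can fail. Take $d=1$, $\beta=10$, $K=t=2$, and let $\omega_0$ be $0$ with probability $0.01$ and $-1$ otherwise. Then \eqref{eq:SD} holds by \cite{CSY03}. Outside an event of probability at most $0.02$ we have $W_1\leq100e^{-10}<0.005$. The maximal inequality, applied from time $1$, gives $\P(\sup_nW_n>2)\leq0.0225<1/32$.
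\end{remark}

\subsection{Extension to unbounded environments}

Boundedness enters our treatment of the moments only through the continuity of one function of $p$. This continuity can also be derived from \eqref{eq:exp}, which gives the following supplement. It is not used for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unbounded}
Assume only \eqref{eq:exp} and \eqref{eq:WD}. Then $\{p\in\R\colon\sup_n\E[W_n^p]<\infty\}$ is an open interval containing $[0,1]$.
\end{theorem}

For $p>1$ this follows from the sharper results of \cite{JL24b}. Negative moments are discussed in \cite{FJ23} under a tail condition. The existence of admissible exponents of both signs under \eqref{eq:exp} is stated in \cite{BM22}. The argument there relies on $\sum_k\P(\tau=k)^r$ being finite for a passage time $\tau$ and some $r<1$, which our proof does not require.

\section{Martingales with product structure}\label{sec:general}

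\subsection{Background}

Let $(M_n)$ be a non-negative martingale with $M_0=1$ and $M_{n+1}\leq LM_n$. Suppose that after any time it fluctuates no more than a fresh copy of itself, in the sense of \eqref{eq:convex} below. Junk's idea is to restart it at the time $\tau$ when it first exceeds a level $t$, which leads to
\begin{align}\label{eq:old}
\E[M_n^p]\leq t^p+(Lt)^p\,\P(\tau<\infty)\,\E[M_n^p].
\end{align}
This is useful only if $\P(\tau<\infty)<1/(Lt)$, while Doob's inequality gives just $1/t$. The first stage of \cite{J22} gains the missing factor. It compares the tails of $\max_{k\leq n}M_k$ and $M_n$ through a family of concave test functions, and concludes that $\sup_nM_n$ is integrable.

\smallskip We keep the restarting idea, which also appears in \cite{FJ23} with $M_\tau$ left inside the expectation, but we never estimate $\P(\tau<\infty)$ against $1/t$. The true coefficient in \eqref{eq:old} is $\E[M_\tau^p;\tau<\infty]$. At $p=1$ it is the part of the total mass $1$ that is carried by stopped paths. If $\P(M_\infty>0)>0$ and $t$ is large, then paths that are never stopped keep some of the mass, so the coefficient is less than one. It stays so for $p$ near $1$.

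\smallskip This kind of self-improvement has a classical counterpart in the reverse H\"older inequality for $A_\infty$ weights \cite{CF74} and in its martingale version \cite{DM79}. We use no result from that theory.

\subsection{Bounded moments for martingales}

The next statement contains all of \cite[Theorem 2.1]{J22}. Part (i) is made quantitative, part (iii) has the better constant mentioned in Section~\ref{sec:known}, and part (iv) does not presuppose that $M_\infty>0$ almost surely.

\begin{theorem}\label{thm:mart}
Let $(M_n)_{n\in\N}$ be a non-negative $(\F_n)$-martingale with $M_0=1$ and limit $M_\infty$. Suppose that, for all $k,l\in\N$ and all convex $f\colon[0,\infty)\to\R$,
\begin{align}\label{eq:convex}
\E\big[f(M_{k+l}/M_k)\,\big|\,\F_k\big]\leq\E[f(M_l)]\qquad\text{almost surely on }\{M_k>0\}.
\end{align}
Let $L\geq1$ be a constant.
\begin{enumerate}[leftmargin=.8cm,label=(\roman*)]
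\item If $\P(M_\infty>0)>0$, then $\E[\sup_nM_n]\leq4/\E[\sqrt{M_\infty}]^2<\infty$.
\item If $\P(M_\infty>0)>0$ and $M_{n+1}\leq LM_n$ almost surely for all $n$, then the $p>1$ with $\sup_n\E[M_n^p]<\infty$ form a non-empty open interval.
\item If $\P(M_\infty=0)=1$ and $M_{n+1}\leq LM_n$ almost surely for all $n$, then $\P(\sup_nM_n>t)\geq1/(Lt)$ for every $t>1$.
\item If $\P(M_\infty>0)>0$ and $M_{n+1}\geq M_n/L$ almost surely for all $n$, then the $\eps>0$ with $\sup_n\E[M_n^{-\eps}]<\infty$ form a non-empty open interval.
\end{enumerate}
\end{theorem}

Part (i) is used neither for the other parts nor for Theorem~\ref{thm:main}. We include it because it requires no bound on the ratios $M_{n+1}/M_n$. Its proof adapts the square root trick from the textbook proof of Kakutani's theorem on product martingales \cite[Section 14.12]{W91}.

\section{Proofs}\label{sec:proofs}

Let $(M_n)$ be as in Theorem~\ref{thm:mart}, and recall that a non-negative martingale stays at $0$ once it gets there. We use the conventions $0^0=1$ and $0^p=\infty$ for $p<0$. The set
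\begin{align*}
\I\coloneqq\Big\{p\in\R\colon\sup_n\E[M_n^p]<\infty\Big\}
\end{align*}
contains $0$ and $1$, and it is an interval because $p\mapsto x^p$ is convex for $x>0$. For $t>1$, put
\begin{align*}
\tau\coloneqq\inf\{n\colon M_n\notin[1/t,t]\},\qquad\rho_t(p)\coloneqq\E[M_\tau^p;\tau<\infty].
\end{align*}

\begin{lemma}\label{lem:criterion}
Suppose that $\P(M_\infty>0)>0$. Let $p\in\R\setminus(0,1)$ be such that $\E[M_n^p]<\infty$ for each $n$. Then $p\in\I$ if and only if $\rho_t(p)<1$ for some $t>1$.
\end{lemma}

\begin{proof}
Let $\rho_t(p)<1$. Since $x\mapsto x^p$ is convex, \eqref{eq:convex} and Jensen's inequality give, for $k\leq n$,
\begin{align*}
\E[M_n^p\,|\,\F_k]\leq M_k^p\,\E[M_{n-k}^p]\leq M_k^p\,\E[M_n^p].
\end{align*}
(For $p<0$, use $f(x)=(x+\delta)^p$ and let $\delta\downarrow0$.) Splitting according to the value of $\tau$, we obtain
\begin{align*}
\E[M_n^p]=\E[M_n^p;\tau>n]+\sum_{k\leq n}\E[M_n^p;\tau=k]\leq t^{|p|}+\rho_t(p)\,\E[M_n^p].
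\end{align*}
Thus $\E[M_n^p]\leq t^{|p|}/(1-\rho_t(p))$ for every $n$, that is, $p\in\I$.

\smallskip For the converse, take first $p\in\{0,1\}$. On $\{M_\infty>0\}$ the sequence $(M_n)$ is positive and has a finite positive limit, so $\P(\tau=\infty)>0$ for large $t$. Then $\rho_t(0)=\P(\tau<\infty)<1$. Moreover, $\E[M_{\tau\wedge n}]=1$ and Fatou's lemma give
\begin{align*}
\rho_t(1)\leq1-\E[M_\infty;\tau=\infty]\leq1-\P(\tau=\infty)/t<1.
\end{align*}
Now take $p\in\I\setminus[0,1]$. Then $S\coloneqq\sup_nM_n^p$ is integrable by Doob's inequality, applied in $L^p$ to $(M_n)$ if $p>1$, and in $L^2$ to the submartingale $(M_n^{p/2})$ if $p<0$. On $\{\tau<\infty\}$, the value $M_\tau^p$ is either below $t^{-|p|}$ or above $t^{|p|}$. Hence $\rho_t(p)\leq t^{-|p|}+\E[S;S>t^{|p|}]$, which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
\textbf{Part (i)}: Put $a\coloneqq\E[\sqrt{M_\infty}]>0$. As $(\sqrt{M_l})$ is a non-negative supermartingale, $\E[\sqrt{M_l}]\geq a$ for all $l$. So \eqref{eq:convex} with $f(x)=-\sqrt x$ gives $\E[\sqrt{M_n}\,|\,\F_k]\geq a\sqrt{M_k}$ for $k\leq n$. By Doob's $L^2$ inequality,
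\begin{align*}
a^2\,\E\Big[\max_{k\leq n}M_k\Big]\leq\E\Big[\max_{k\leq n}\E\big[\sqrt{M_n}\,\big|\,\F_k\big]^2\Big]\leq4\,\E[M_n]=4,
\end{align*}
and we let $n\to\infty$.

\smallskip\textbf{Part (ii)}: Here $M_n\leq L^n$, so the lemma applies to all exponents in $[1,\infty)$. Given $p\in\I$ with $p\geq1$, it provides $t$ with $\rho_t(p)<1$. Since $M_\tau\leq Lt$ on $\{\tau<\infty\}$, every $q>p$ close enough to $p$ satisfies
\begin{align*}
\rho_t(q)\leq(Lt)^{q-p}\rho_t(p)<1,
\end{align*}
and therefore lies in $\I$. So the interval $\I$, which contains $1$, has no largest element. This says that $\I\cap(1,\infty)$ is non-empty and open.

\smallskip\textbf{Part (iii)}: Let $\sigma\coloneqq\inf\{n\colon M_n>t\}$. The martingale $(M_{\sigma\wedge n})$ is bounded by $Lt$ and tends to $0$ on $\{\sigma=\infty\}$. Bounded convergence gives $1=\E[M_\sigma;\sigma<\infty]\leq Lt\,\P(\sigma<\infty)$.

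\smallskip\textbf{Part (iv)}: Here $M_n\geq L^{-n}$, so the lemma applies to all exponents in $(-\infty,0]$. Given $p\in\I$ with $p\leq0$, choose $t$ with $\rho_t(p)<1$. Since $M_\tau\geq1/(Lt)$ on $\{\tau<\infty\}$, we have $\rho_t(q)\leq(Lt)^{p-q}\rho_t(p)<1$ for $q<p$ close to $p$. So $\I$, which contains $0$, has no smallest element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check \eqref{eq:convex} as in \cite{J22}. Let $W_l^{k,y}$ denote $W_l$ computed in the shifted environment $(\omega_{k+j,y+x})_{j\geq1,x\in\Z^d}$. It has the law of $W_l$ and is independent of $\F_k$. The Markov property of the walk gives
\begin{align*}
\frac{W_{k+l}}{W_k}=\sum_y\mu_k(X_k=y)\,W_l^{k,y},
\end{align*}
a finite convex combination with $\F_k$-measurable weights. For convex $f$ we thus have $f(W_{k+l}/W_k)\leq\sum_y\mu_k(X_k=y)f(W_l^{k,y})$, and conditioning on $\F_k$ yields \eqref{eq:convex}.

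The case $l=1$ shows that $W_{k+1}/W_k\leq e^{\beta K-\lambda}$ under \eqref{eq:U} and that $W_{k+1}/W_k\geq e^{-\beta K-\lambda}$ under \eqref{eq:L}. Parts (ii)--(iv) of Theorem~\ref{thm:mart} now give every claim except the integrability of $\sup_nW_n$, which follows from \eqref{eq:pos} by Doob's inequality.
\end{proof}

This completes the proof of Junk's results. It remains to prove the supplement on unbounded environments.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Take $M=W$, which satisfies \eqref{eq:convex} by the previous proof. The variable $Y\coloneqq e^{\beta\omega_0-\lambda}$ has finite moments of all real orders by \eqref{eq:exp}, and so does each $W_n$ by Jensen's inequality. We may assume that $Y$ is not constant. It suffices to show that $\rho_t(q)<\infty$ whenever $t>1$ and $|q|\geq1$. Indeed, $\rho_t$ is then continuous on $\R$ by dominated convergence, and Lemma~\ref{lem:criterion} shows that $\I$ is open. Below, $C$ denotes finite constants that may depend on $t$, $q$ and the law of $Y$, but not on $k$ or $n$.

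\smallskip Given $\F_{k-1}$, the ratio $R_k\coloneqq W_k/W_{k-1}$ is a convex combination $\sum_x\alpha_xY_x$ of independent copies of $Y$, with $\alpha_x=\mu_{k-1}(X_k=x)$. As in \cite{CSY03}, we express its conditional moments through the overlap $J\coloneqq\sum_x\alpha_x^2$. Write $\E_k\coloneqq\E[\,\cdot\,|\,\F_{k-1}]$ and $m_j\coloneqq\E[(Y-1)^j]$. Expanding the powers, and using Jensen's inequality for the last bound, we find
\begin{align*}
\E_k[(R_k-1)^2]=m_2J,\qquad\E_k[(R_k-1)^4]\leq3m_4J^2,\qquad\E_k[R_k^{2q}]\leq\E[Y^{2q}].
\end{align*}
The Cauchy--Schwarz inequality therefore gives
\begin{align}\label{eq:onestep}
\E_k\big[R_k^q(R_k-1)^2\big]\leq C\,\E_k\big[(R_k-1)^2\big].
\end{align}
Let $T\coloneqq\tau\wedge n$ with $n\geq1$. For $1\leq k\leq T$ we have $W_{k-1}\in[1/t,t]$. Also $r^q\leq2^{|q|}+4r^q(r-1)^2$ for all $r>0$, since $|r-1|\geq1/2$ outside $[1/2,2]$. Hence
\begin{align*}
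W_T^q\leq t^{|q|}R_T^q\leq C+C\sum_{k=1}^TR_k^q(R_k-1)^2.
\end{align*}
We take expectations and apply \eqref{eq:onestep}, noting that $\{k\leq T\}\in\F_{k-1}$ and that $|R_k-1|\leq t|W_k-W_{k-1}|$ on this event. By the orthogonality of martingale increments,
\begin{align}\label{eq:loop}
\E[W_T^q]\leq C+C\,\E\Big[\sum_{k=1}^T(W_k-W_{k-1})^2\Big]=C\,\E[W_T^2].
\end{align}
For $q=4$ this gives $\E[W_T^2]^2\leq\E[W_T^4]\leq C\,\E[W_T^2]<\infty$, so $\E[W_T^2]$ is bounded in $n$. Returning to \eqref{eq:loop} with general $q$, we conclude that $\rho_t(q)\leq\sup_n\E[W_{\tau\wedge n}^q]<\infty$.
\end{proof}

\end{document}
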